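# Statistical field theory for simple fluids: summation of the loop expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loop expansion of the Hubbard–Stratonovich and collective variables field theories of hard spheres with a pair tail is studied at all orders. Both theories give the same series, which diverges factorially at almost every state of the dilute gas. For a suitable choice of the tail inside the core, and in explicit ranges of activity and density, the series for the pressure and the free energy are Borel summable in the thermodynamic limit. Their sums at the physical value of the loop parameter are the exact thermodynamic functions. At higher activities, for weak tails of either sign, the optimally truncated series is shown to have an exponentially small error.

## 1. Introduction

The partition function of a classical fluid can be written exactly as a functional integral, either by the Kac–Siegert–Stratonovich–Hubbard–Edwards (KSSHE) transformation [1] or by the method of collective variables (CV) [2]. Expanding about the saddle point gives mean-field (MF) theory, the random phase approximation (RPA), and then corrections ordered by their number of loops. Caillol, Patsahan and Mryglod [3,4] carried this expansion to two loops for the pressure and the free energy. They obtained the same result in both representations, expected the agreement to persist, and left the accuracy of the approximation untested. The loop parameter $\lambda$ is not small, since it is set equal to 1. Moreover, every term depends on the values given to the tail inside the hard core, which have no physical meaning [1].

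The related $\gamma$-expansion [5] and mode expansion [6] were derived formally, and the MF term was justified for Kac potentials by Lebowitz and Penrose [7]. The closest summability theorem known to us is that of Wagner [8], on the expansion in powers of $\beta$ for gases with bounded potentials. Borel summability is also known for certain oscillatory integrals on Hilbert spaces [9], and for the $1/N$ expansion of quartic vector models [10]. None of these results covers the loop expansion about a hard sphere fluid.

The aim of this paper is to determine what the full series represents. We prove that in the gas its Borel sum at $\lambda=1$ is the exact pressure (Theorem 1) and the exact free energy (Theorem 2). The two-loop pressure is thereby replaced by a convergent sequence of approximations with error bounds. The series itself diverges, at a rate that we determine at low activity (Theorem 3). Beyond the radius of the Mayer series, Borel summation can fail, but exponential accuracy survives for weak tails (Theorem 4).

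Our main tool is the forest formula of Brydges and Kennedy [11,12]. We apply it to a gas of hard sphere clusters, in the spirit of iterated Mayer expansions [13] and of the loop vertex expansion [14].

Section 2 recalls the model and its two representations. In Section 3 the grand potential is written as a Laplace transform in $\lambda$. The pressure and the free energy are summed in Section 4. Section 5 deals with large orders, and Section 6 with higher activities. Three auxiliary results are proved in the appendices.

## 2. Summary of previous works

### 2.1. The model

Hard spheres of diameter $\sigma$ occupy a cube $\Omega\subset\mathbb R^3$ of volume $V$, with free boundary conditions. They interact through an additional tail $v\not\equiv0$, which is real, even, bounded, continuous and integrable. We put $u=\beta v=-w$ and
$$
\varepsilon=\sup|u|,\qquad \kappa=\int|u|,\qquad V_\sigma=\tfrac43\pi\sigma^3,\qquad A=V_\sigma+\kappa .
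$$
With $\widehat\rho$ the microscopic density and $\nu=\beta\mu$, the grand partition function is
$$
\Xi=\sum_{N\ge0}\frac1{N!}\int_{\Omega^N}\exp\Big(-\beta V_{\rm HS}+\tfrac12\langle\widehat\rho|w|\widehat\rho\rangle+\langle\overline\nu|\widehat\rho\rangle\Big),\qquad \overline\nu=\nu+\tfrac12u(0).
$$
Throughout, $z=e^{\overline\nu}$ is the activity of the reference system.

As in [3], the tail is called *repulsive* if $\widetilde u\ge0$ and *attractive* if $\widetilde u\le0$. In both cases $\varepsilon=|u(0)|=\int_{\mathbf q}|\widetilde u|$, where $\int_{\mathbf q}=\int d^3q/(2\pi)^3$.

These terms depend on the regularization in the core. Appendix A shows that **any tail with $\widetilde v(q)=O(q^{-4})$ becomes repulsive after a change inside the core**, which leaves $\Xi$ unchanged at given $\nu$. Results for repulsive tails therefore apply to fluids with Lennard-Jones or Yukawa attractions.

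### 2.2. The KSSHE and CV representations

The two actions are [3]
$$
\mathcal H_{\rm K}=\tfrac12\langle\varphi|w^{-1}|\varphi\rangle-\ln\Xi_{\rm HS}[\overline\nu+\varphi],
$$
$$
\mathcal H_{\rm CV}=-\tfrac12\langle\rho|w|\rho\rangle-i\langle\omega|\rho\rangle-\ln\Xi_{\rm HS}[\overline\nu-i\omega].
$$
One divides the action by $\lambda$ and expands $\lambda$ times the logarithm of the normalized integral about the saddle point. This gives the formal series $\sum_L\lambda^L\ln\Xi^{(L)}$, and for a homogeneous fluid the series $\sum_Lp_L\lambda^L$ for $\beta P$.

In the homogeneous case the saddle point satisfies $\varphi_0=-i\omega_0=\widetilde w(0)\rho_0$, with $\rho_0=\rho_{\rm HS}(\overline\nu+\varphi_0)$. Let $G^{(n)}$ be the truncated hard sphere density correlations at $\overline\nu+\varphi_0$, and let $G=G^{(2)}$. Then
$$
p_0=\beta P_{\rm HS}(\overline\nu+\varphi_0)-\tfrac12\widetilde w(0)\rho_0^2,\qquad
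p_1=-\tfrac12\int_{\mathbf q}\ln\big(1-\widetilde w\,\widetilde G\big). \tag{1}
$$
For $L\ge2$, the KSSHE coefficient $p_L$ is the sum of the connected $L$-loop diagrams with propagator $\Delta=w(1-Gw)^{-1}$ and vertices $G^{(n)}$, $n\ge3$. The three diagrams of $p_2$ are given in [3].

### 2.3. The reference system

We need the following classical facts [15]. The Mayer series reads
$$
\ln\Xi_{\rm HS}[\overline\nu+\varphi]=\sum_{n\ge1}\frac{z^n}{n!}\int_{\Omega^n}U_n(x_1,\dots,x_n)\,e^{\varphi(x_1)+\dots+\varphi(x_n)}. \tag{2}
$$
The Ursell functions satisfy $(-1)^{n-1}U_n\ge0$, and $|U_n|=(n-1)!$ when all the spheres overlap one another. Define
$$
r(y)=\sum_{n\ge1}\frac{y^n}{(n-1)!}\int|U_n(0,x_2,\dots,x_n)|=-\rho_{\rm HS}(z=-y).
$$
This series is majorized, coefficient by coefficient, by $\mathcal T(V_\sigma y)/V_\sigma$, where $\mathcal T(x)=\sum n^{n-1}x^n/n!$ solves $\mathcal T=xe^{\mathcal T}$. Its radius $z_*$ is the Mayer radius of hard spheres, and $1/e\le z_*V_\sigma\le1$. The series (2) converges absolutely when $\sup|ze^{\varphi}|<z_*$.

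## 3. Loop expansion of the grand potential

### 3.1. Equivalence of the two representations

The quadratic part of $\mathcal H_{\rm CV}$ in $(\delta\rho,\delta\omega)$ has a matrix with determinant $\det(1-wG)$ and inverse
$$
\begin{pmatrix}-w&-i\\-i&G\end{pmatrix}^{-1}
=\begin{pmatrix}G(1-wG)^{-1}&i(1-Gw)^{-1}\\ i(1-wG)^{-1}&-\Delta\end{pmatrix}.
$$
The higher terms of $\mathcal H_{\rm CV}$ are those of $\mathcal H_{\rm K}$ with $\delta\varphi$ replaced by $-i\delta\omega$, and they do not contain $\delta\rho$. The field $-i\delta\omega$ has covariance $\Delta$. By Wick's theorem, the two expansions agree diagram by diagram at every order, whatever the sign of $w$. This elementary observation confirms the expectation of [3], and from now on we speak of a single loop expansion.

### 3.2. Tree representation

Let the tail be repulsive and $|z|<z_*$. The KSSHE integral with action $\mathcal H_{\rm K}/\lambda$ is
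$$
\Xi_\lambda=\Big\langle\exp\Big(\lambda^{-1}\ln\Xi_{\rm HS}\big[\overline\nu+i\sqrt\lambda\,\xi\big]\Big)\Big\rangle ,
$$
where $\xi$ is the real Gaussian field of covariance $u$ and the logarithm is given by (2). In particular $\Xi_1=\Xi$.

Call $X=(x_1,\dots,x_n)$ a cluster, and give it the weight $\mu(dX)=z^nU_n\,dx_1\cdots dx_n/n!$. Write $u(X,Y)=\sum_{x\in X}\sum_{y\in Y}u(x-y)$. The measure $\mu$ is finite on the clusters in $\Omega$, so we may expand the exponential and average term by term:
$$
\Xi_\lambda=\sum_{k\ge0}\frac{\lambda^{-k}}{k!}\int\prod_{j=1}^k\mu(dX_j)\,\exp\Big(-\frac\lambda2\sum_{i,j=1}^ku(X_i,X_j)\Big). \tag{3}
$$

By the forest formula ([11]; [12], Theorem II.1), the connected part of $\exp\sum_{i<j}a_{ij}$ is
$$
\sum_T\int_{[0,1]^T}dh\prod_{ij\in T}a_{ij}\;\exp\sum_{i<j}s_{ij}a_{ij}. \tag{4}
$$
Here $T$ runs over the trees on $\{1,\dots,k\}$, and $s_{ij}$ is the smallest $h$ on the path from $i$ to $j$. We set $s_{ii}=1$.

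When (4) is applied to (3), the $k-1$ lines of the tree cancel all the explicit powers of $\lambda$:
$$
\lambda\ln\Xi_\lambda=\sum_{k\ge1}\frac1{k!}\sum_T\int dh\int\prod_{j=1}^k\mu(dX_j)\prod_{ij\in T}w(X_i,X_j)\;e^{-\lambda Q}, \tag{5}
$$
$$
Q=\tfrac12\sum_{i,j}s_{ij}\,u(X_i,X_j).
$$
If the clusters contain $N$ particles altogether, then $|Q|\le\varepsilon N^2/2$.

Moreover, $s_{ij}$ is the integral over $\tau\in[0,1]$ of the indicator that $i$ and $j$ are joined by lines with $h>\tau$. Thus $Q$ is an average of sums of terms $\frac12\langle\widehat\rho_B|u|\widehat\rho_B\rangle$, one for each block $B$ of a partition of the clusters. For a repulsive tail it follows that $Q\ge0$.

### 3.3. Convergence

In (5), replace $\mu$ by $|\mu|$, $w$ by $|u|$, $|z|$ by $y$ and $\Omega$ by $\mathbb R^3$, and drop $e^{-\lambda Q}$. Pin one of the $N$ particles, chosen in all possible ways, at the origin. Call the resulting series $\Gamma(y)=\sum_N\Gamma_Ny^N$.

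Root each tree at the cluster of the pinned particle. If this cluster has $n$ particles, each subtree attached to it contributes $n\kappa\Gamma$, and the subtrees exponentiate. Hence
$$
\Gamma(y)=r\big(ye^{\kappa\Gamma(y)}\big). \tag{6}
$$
Induction on the height of the trees gives $\Gamma(y)\le r(y')$ whenever $y\le y'e^{-\kappa r(y')}$. So $\Gamma$ is finite for $y<R$, where
$$
R=\sup_{0<y'<z_*}y'e^{-\kappa r(y')}. \tag{7}
$$
The majorant of $r$ shows that $\Gamma(y)$ is majorized by $\mathcal T(Ay)/A$. The choice $y'=e^{-V_\sigma/A}/A$ in (7) gives
$$
R\ge\frac1{eA}.
$$
Clearly $R\to z_*$ as $\kappa\to0$.

For $|z|<R$ and a repulsive tail, (5) converges absolutely. This justifies taking the logarithm: after the substitution $\mu\to\zeta\mu$, (3) and (5) are related as formal series in $\zeta$, and both converge for $|\zeta|\le1$.

Each term of (5) is translation invariant, and integrable once one particle is pinned. Dominated convergence therefore gives the thermodynamic limit
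$$
\beta P(z;\lambda)=\lim_{V\to\infty}\frac{\lambda\ln\Xi_\lambda}V=\sum_{N\ge1}z^N\int e^{-\lambda Q}\,m_N(dQ),\qquad \|m_N\|\le\frac{\Gamma_N}N. \tag{8}
$$
Here $m_N$ is the image under $Q$ of the $N$-particle terms of (5), with the first particle pinned. It is a real signed measure, independent of $z$ and $\lambda$, and carried by $[0,\varepsilon N^2/2]$. The exact pressure is $P(z;1)$.

### 3.4. The $L$-loop term

The measures $m_N$ are defined for tails of any sign, and are then carried by $|Q|\le\varepsilon N^2/2$. We claim that for every tail and $|z|<R$,
$$
p_L=\frac{(-1)^L}{L!}\sum_{N\ge1}z^N\int Q^L\,m_N(dQ). \tag{9}
$$

Since (4) is an identity between entire functions, the coefficient of $\lambda^L$ in (5) can also be found by expanding (3) in powers of $w$ and keeping the connected terms. A term with $k$ clusters and $n$ lines has order $\lambda^{n-k+1}$, and $n-k+1$ is its number of loops. By (2), a cluster with $j$ legs integrates to the truncated $j$-point function at $\overline\nu$. The right-hand side of (9) is thus the sum of all connected $L$-loop diagrams with lines $w$ and vertices taken at $\overline\nu$.

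The same identity with $|\mu|$ and $|u|$ bounds the sum of the absolute values of these diagrams by
$$
\sum_N\Gamma_N|z|^N\frac{(\varepsilon N^2/2)^L}{L!}<\infty. \tag{10}
$$
They may therefore be regrouped in the usual way [16]. The trees hanging from a vertex sum to the saddle point $\varphi_0$, and shift $\overline\nu$ to $\overline\nu+\varphi_0$. Chains of two-leg vertices then turn $w$ into $\Delta$. For $L=0$ and $L=1$, the trees and the rings sum to (1). This proves (9).

Let $|z|<y<R$ and $a=\ln(y/|z|)$. Inserting $N^{2L}\le(2L)!\,a^{-2L}e^{aN}$ and $(2L)!\le4^LL!^2$ in (10) gives
$$
|p_L|\le\Gamma(y)\,L!\,\big(2\varepsilon/a^2\big)^L. \tag{11}
$$

## 4. The pressure and the free energy of the homogeneous fluid

For $c>0$ and $\Lambda>1$, let $\mathcal B(c,\Lambda)$ be the set of functions
$$
F(\lambda)=\int_{\mathbb R}e^{-\lambda Q}m(dQ)\quad\text{with}\quad\|F\|=\int e^{\,c\sqrt{Q_+}+\Lambda Q_-}\,|m|(dQ)<\infty,
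$$
where $Q_\pm=\max(\pm Q,0)$. The exponent is subadditive, so $\mathcal B(c,\Lambda)$ is a Banach algebra for the pointwise product. Its elements are smooth on $[0,\Lambda)$, where $|F(\lambda)|\le\|F\|$. The value $\Lambda=\infty$ means that $m$ is carried by $[0,\infty)$. Appendix B shows how $F(1)$ is recovered from the Taylor series of $F$ at $0$.

### 4.1. The pressure

Take $c=a\sqrt{2/\varepsilon}$, with $a$ as in (11). On the support of $m_N$ we have $c\sqrt Q\le aN$. By (8), $\beta P(z;\cdot)$ belongs to $\mathcal B(c,\infty)$, with norm at most $\Gamma(y)$. By (9), its Taylor coefficients are the $p_L$. Appendix B then gives our main result.

**Theorem 1.** *Let the tail be repulsive and $0<z<y<R$. Put $a=\ln(y/z)$, $c=a\sqrt{2/\varepsilon}$ and $C=\Gamma(y)$.*

*(a) The Borel transform $B(t)=\sum_Lp_Lt^L/L!$ continues analytically to the region $|\mathrm{Im}\sqrt t|<c/2$, where $|B|\le C$. The exact pressure is*
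$$
\beta P=\int_0^\infty e^{-t}B(t)\,dt .
$$

*(b) For every $L\ge1$,*
$$
\Big|\beta P-\sum_{l<L}p_l\Big|\le C\,L!\,\big(2\varepsilon/a^2\big)^L .
$$

*(c) Put $s_0=4c/\pi$, and define $\psi_j$, a linear combination of $p_0,\dots,p_j$, by*
$$
\sum_l\frac{l!\,p_l}{(2l)!}\,(s_0\operatorname{artanh}\zeta)^{2l}=\sum_j\psi_j\zeta^{2j}.
$$
*Then the $L$-loop approximants*
$$
\beta P^{[L]}=\sum_{j=0}^L\psi_j\int_{\mathbb R}\frac{ds}{\sqrt{4\pi}}\,e^{-s^2/4}\tanh^{2j}(s/s_0)
$$
*converge to $\beta P$ faster than any power of $1/L$. For $\ln L\ge\pi^2/c^2$,*
$$
\big|\beta P-\beta P^{[L]}\big|\le C\sqrt L\,\Big(e^{-4\sqrt L}+2e^{-(c\ln L/2\pi)^2}\Big).
$$

We add three comments.

i) The theorem holds at every temperature, and in particular whenever $e^\nu<e^{-\varepsilon/2}/(eA)$. As $\beta\to0$, its range tends to the whole interval $0<z<z_*$.

ii) Each $p_L$ depends on the regularization in the core. Their Borel sum is the same for all repulsive regularizations with $z<R$.

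iii) The two-loop pressure of [3], evaluated with the exact hard sphere correlations, has an error of at most $48\,C\varepsilon^3/a^6$.

### 4.2. The free energy

The loop expansion $\sum_Lf_L\lambda^L$ of $\beta f(\rho)$ is obtained from that of the pressure by a Legendre transform, order by order. The free energy formula of [3] is $f_0+f_1+f_2$, with a local approximation for $G^{(3)}$ and $G^{(4)}$.

**Theorem 2.** *Let the tail be repulsive and $0<\rho<e^{-\varepsilon}/(8A)$. Put*
$$
\theta=(8A\rho)^{-1/2},\qquad c=\sqrt{2/\varepsilon}\,\ln\theta,\qquad\Lambda=(2/\varepsilon)\ln\theta>1 .
$$
*Then $B_f(t)=\sum_Lf_Lt^L/L!$ continues analytically to $|\mathrm{Im}\sqrt t|<c/2$, where it is $O(e^{|t|/\Lambda})$. The exact free energy per unit volume is*
$$
\beta f(\rho)=\int_0^\infty e^{-t}B_f(t)\,dt .
$$

We prove this by inverting the density series in the algebra $\mathcal B(c,\Lambda)$, with majorants as in the theory of the virial series [17].

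*i) Change of variable.* Put $x=ze^{-\lambda\varepsilon/2}$. Then (8) becomes
$$
\beta P=\sum_NM_N(\lambda)x^N,\qquad M_N(\lambda)=\int e^{-\lambda(Q-\varepsilon N/2)}m_N(dQ),\qquad M_1=1 .
$$
The measure of $M_N$ is carried by $[-\varepsilon N/2,\varepsilon N^2/2]$, where the weight in the norm is at most $\theta^N$. Hence $\|NM_N\|\le\Gamma_N\theta^N$.

*ii) Inversion.* The equation $\rho=\partial\beta P/\partial\nu$ reads
$$
x=\rho-\sum_{N\ge2}NM_Nx^N .
$$
Its formal solution in powers of $\rho$ is majorized in norm by that of $X=\rho+\sum_{N\ge2}\Gamma_N(\theta X)^N$.

Since $\mathcal T(1/4)<3/8$, we have $\mathcal T(\zeta)-\zeta<2\zeta^2$ for $0<\zeta\le1/4$. At $X=2\rho$ the argument $\zeta=A\theta X$ equals $1/(4\theta)<1/4$, so
$$
\sum_{N\ge2}\Gamma_N(2\theta\rho)^N<\frac{2\zeta^2}A=\rho .
$$
By monotone iteration the majorant converges, with a sum smaller than $2\rho$. Therefore $x\in\mathcal B(c,\Lambda)$ and $\|x/\rho-1\|<1$. It follows that $\ln(x/\rho)$ also belongs to the algebra.

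*iii) Legendre transform.* For $0\le\lambda<\Lambda$, the activity $z=x(\lambda)e^{\lambda\varepsilon/2}$ is positive and smaller than $2\rho\theta<R$. The Legendre transform of (8) is thus
$$
\beta f(\rho;\lambda)=\rho\ln\rho+\tfrac12(\lambda-1)\rho\varepsilon+\rho\ln\frac x\rho-\sum_NM_Nx^N .
$$
This is a first-degree polynomial in $\lambda$ plus an element of $\mathcal B(c,\Lambda)$. All the functions involved are smooth up to $\lambda=0$, so its Taylor coefficients are the $f_L$. At $\lambda=1$ the pressure is convex in $\nu$, so the stationary value is the exact free energy. Appendix B completes the proof.

## 5. Large orders

We now show that resummation is necessary. Fix a tail $v$, and let $t_B(z,\beta)$ be the radius of convergence of $\sum_Lp_Lt^L/L!$. If $t_B$ is finite, the loop series diverges for every $\lambda\ne0$.

**Theorem 3.** *Let $v$ be repulsive or attractive.*

*(a) For $0<z<R$, one has $t_B\ge\ln^2(R/z)/(2\varepsilon)$.*

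*(b) For almost every $(z,\beta)$ with $0<z<R$, one has $t_B<\infty$.*

*(c) Fix $\beta_0>0$, and let $(z,\beta)$ be uniformly distributed in $(0,Y)\times(0,\beta_0)$. As $Y\to0$,*
$$
\frac{2\varepsilon\,t_B}{\ln^2z}\to1\quad\text{in probability}.
$$

The value $\ln^2z/(2\varepsilon)$ has a simple meaning. It is the smallest Gaussian action, in modulus, of a field that raises the activity at one point to order unity.

Part (a) follows from (11). For (b) and (c), we obtain a lower bound at negative activity, where no cancellations occur, and carry it over to physical states by potential theory.

*i) Upper bound in a bidisc.* By (9), $\widehat p_L=p_L/\beta^L$ is holomorphic in $z$ and $\beta$. Choose $\beta_1>0$ and $y_2<y_1<R(\beta_1)$. Put $a=\ln(y_1/y_2)$ and $v_0=|v(0)|$, and evaluate $\Gamma$ at $\beta_1$. By (11),
$$
S_L=-\frac1L\ln\frac{|\widehat p_L|}{\Gamma(y_1)\,L!\,(2v_0/a^2)^L}
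$$
is nonnegative for $|z|<y_2$, $|\beta|<\beta_1$. It is superharmonic in each variable. At real positive $z$ and $\beta$,
$$
\liminf_{L\to\infty}S_L=\ln\big(2\varepsilon t_B/a^2\big).
$$

*ii) Lower bound at one point.* At $\beta=0$ only the term $k=1$ of (5) survives in $\widehat p_L$:
$$
\widehat p_L(z,0)=\frac{(-1)^L}{L!}\sum_n\frac{z^n}{n!}\int U_n(0,x_2,\dots,x_n)\Big(\tfrac12\sum_{i,j}v(x_i-x_j)\Big)^L .
$$
For $z=-y$, with $y=y_2/2$, all contributions have the same sign.

Given $0<v'<v_0$, choose $\ell<\sigma/2$ so small that $v$ has constant sign and $|v|\ge v'$ for $|x|\le2\ell$. We also require $a'=-\ln(yV_\ell)>0$, where $V_\ell=\frac43\pi\ell^3$. Keeping one value of $n$, and only the points within distance $\ell$ of the origin, we get
$$
|\widehat p_L(-y,0)|\ge\frac{(yV_\ell)^n}{nV_\ell}\,\frac{(v'n^2/2)^L}{L!}.
$$
With $n=\lceil2L/a'\rceil$, Stirling's formula gives
$$
\limsup_{L\to\infty}S_L(-y,0)\le\ln\frac{v_0a'^2}{v'a^2}.
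$$

*iii) Physical states.* Fix $0<\vartheta<1$. Apply the inequality of Appendix C to $S_L$, first in $\beta$ and then in $z$. Fatou's lemma gives
$$
\int_0^{\vartheta y_2}\frac{dz}{y_2}\int_0^{\vartheta\beta_1}\frac{d\beta}{\beta_1}\,\ln\frac{2\varepsilon t_B}{a^2}\le C_\vartheta\ln\frac{v_0a'^2}{v'a^2}, \tag{12}
$$
where $C_\vartheta$ depends only on $\vartheta$. The integrand is nonnegative, so it is finite almost everywhere. By (7), countably many such rectangles cover the region $0<z<R(\beta)$. This proves (b).

For (c), take $\vartheta=1/2$, $\beta_1=2\beta_0$ and $y_2=2Y$, with $y_1$ fixed. As $Y\to0$ we have $a'/a\to1$, and $v'$ may be taken arbitrarily close to $v_0$. The left-hand side of (12) therefore tends to zero. Since $\ln^2z/a^2\to1$ in probability, (c) follows.

## 6. Beyond the Mayer radius

### 6.1. Failure of Borel summation in a cavity

Consider a cavity of volume $V$ that holds at most one sphere, with a constant tail $u=\varepsilon$ inside it. Then $\Xi_{\rm HS}=1+zV$, so that $z_*=1/V$. The argument of Section 3 applies to $\ln\Xi$, with $r(y)=y/(1-yV)$ and $\kappa=\varepsilon V$. It gives summability for $z<R$, and $R\to z_*$ as $\varepsilon\to0$.

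We show that the conclusion fails at $z=z_*e^{\varepsilon/2}$, for every $\varepsilon>0$. At this activity $\Xi=2$ and $\varphi_0=-\varepsilon/2$. With $\varphi=\varphi_0+i\chi$, the action is
$$
\mathcal H_{\rm K}=-p_0+S(\chi),\qquad p_0=\frac\varepsilon8+\ln2,\qquad S(\chi)=\frac{\chi^2}{2\varepsilon}-\ln\cos\frac\chi2 .
$$
The loop series is thus the asymptotic series of $p_0+\lambda\ln I(\lambda)$, where
$$
I(\lambda)=\frac1{\sqrt{2\pi\lambda\varepsilon}}\int_{-\pi}^\pi e^{-S(\chi)/\lambda}\,d\chi .
$$

The function $S$ is even and strictly convex on $(-\pi,\pi)$, and is infinite at the ends. If $\chi(s)\ge0$ is its inverse, then $E(s)=2\sqrt s\,\chi'(s)$ is analytic on $[0,\infty)$, and
$$
I(\lambda)=\int_0^\infty e^{-t}B_I(\lambda t)\,dt,\qquad
B_I(t)=\frac1{\pi\sqrt{2\varepsilon}}\int_0^1\frac{E(t\tau)\,d\tau}{\sqrt{\tau(1-\tau)}} .
$$
Since $B_I$ is analytic on $[0,\infty)$, $I$ is the Borel sum of its own series.

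Suppose that the loop series were summable as in Theorems 1 and 2, with sum $F(\lambda)$. By the Nevanlinna–Sokal characterization of Borel sums [18], $\exp((F-p_0)/\lambda)$ would be the Borel sum of the series of $I$. Hence $F=p_0+\lambda\ln I$ for small $\lambda$, and by analyticity up to $\lambda=1$.

The equality $F(1)=\ln\Xi$ would require $I(1)=e^{-\varepsilon/8}$. However,
$$
I(1)-e^{-\varepsilon/8}=-\frac2{\sqrt{2\pi\varepsilon}}\int_\pi^\infty e^{-\chi^2/2\varepsilon}\cos\frac\chi2\,d\chi>0,
$$
because the lobes of the integrand alternate and decrease. The discrepancy is of order $e^{-\pi^2/2\varepsilon}$, up to powers of $\varepsilon$. In arbitrary geometries, therefore, the threshold $z_*$ is sharp at weak coupling, and exponentially small errors can occur beyond it.

### 6.2. Optimal truncation

We return to the cube $\Omega$. Let $b$ be the supremum of $\sum_j|u(x-x_j)|$ over all points $x$ and all hard sphere configurations $\{x_j\}$.

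**Theorem 4.** *Let $0<z<e/V_\sigma$. There are constants $b_0,C>0$, depending only on $z$ and $\sigma$, with the following property. For every repulsive or attractive tail with $b\le b_0$ and $\kappa\le b_0$, every $\Omega$ and every $L\ge1$,*
$$
\frac1V\Big|\ln\Xi-\sum_{l<L}\ln\Xi^{(l)}\Big|\le C\,L!\,(C\varepsilon)^L .
$$

The range of activities exceeds $z_*$ by a factor of at least $e$. The choice $L\simeq1/(C\varepsilon)$ gives an error $O(e^{-\mathrm{const}/\varepsilon})$. For a Kac tail $\gamma^3v_1(\gamma x)$ of finite range, $b$ and $\kappa$ are $O(\beta)$ uniformly in $\gamma\le1$. At high temperature the error is then $O(e^{-\mathrm{const}/\gamma^3})$, with no change of the potential in the core.

The proof has three steps. The first adapts the recursion of Michelen and Perkins [19] to complex tails. The use of the hard core to control attractions in this recursion is due to He [20].

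*i) Absence of zeros.* Let $g$ be complex with $|g|\le2$. Let $Z[\zeta]$ be the partition function with activity profile $\zeta$ and tail $gu$, acting between distinct particles only. Its density is
$$
\rho[\zeta](x)=\zeta(x)\,\frac{Z\big[\zeta\,1_{|\cdot-x|\ge\sigma}\,e^{-gu(\cdot-x)}\big]}{Z[\zeta]} .
$$
Call $\zeta$ admissible if
$$
\zeta=z\,1_S\exp\Big(\varphi-g\sum_j\tau_ju(\cdot-x_j)\Big),\qquad\|\varphi\|_\infty\le\delta,\quad0\le\tau_j\le1 .
$$
Here the $x_j$ form a hard sphere configuration, and the measurable set $S\subset\Omega$ lies at distance at least $\sigma$ from them. The exponent is bounded by $\delta+2b$.

Assume for the moment that $Z\neq0$ for all admissible profiles. For $x\in S$, remove the core around $x$ shell by shell, and then switch on the tail. This gives
$$
\ln\frac{\rho[\zeta](x)}{\zeta(x)}=-\int_{|y-x|<\sigma}\rho\big[\zeta1_{|\cdot-x|\ge|y-x|}\big](y)\,dy
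-g\int_0^1d\tau\int u(y-x)\,\rho\big[\zeta1_{|\cdot-x|\ge\sigma}e^{-\tau gu(\cdot-x)}\big](y)\,dy. \tag{13}
$$
All the profiles on the right are admissible.

Let $\rho^0_S$ be the density of pure hard spheres of activity $z1_S$. By (13), $\rho_S^0(x)=ze^{-\bar n}$, where $\bar n\in[0,zV_\sigma]$ is the core integral for that system. Let $D$ be the supremum of $|\rho[\zeta]-\rho_S^0|/\sqrt{\rho_S^0}$ over admissible $\zeta$ and $x\in S$. Subtracting the two versions of (13) and using the Cauchy–Schwarz inequality, we find
$$
\Big|\ln\frac{\rho[\zeta](x)}{\rho^0_S(x)}\Big|\le\eta+D\sqrt{V_\sigma\bar n},\qquad\eta=\delta+2b+2\kappa\,(z+D\sqrt z).
$$
Since $|e^s-1|\le|s|e^{|s|}$ and $\bar ne^{-\bar n}\le1/e$, it follows that
$$
D\le\Big(D\sqrt{zV_\sigma/e}+\eta\sqrt z\Big)\exp\big(\eta+DV_\sigma\sqrt z\big).
$$
Because $zV_\sigma<e$, we can choose $D_0$, then $\delta\le1$ and $b_0\le\delta$, so that the right-hand side is smaller than $D_0$ whenever $D\le D_0$.

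Now multiply $g$ and $\varphi$ by a common factor, which increases from 0 to 1. Initially $D=0$. As long as $D\le D_0$, we have $|\rho|\le K=z+D_0\sqrt z$, and removing all of $\Omega$ shell by shell gives $|\ln Z|\le KV$.

The cube holds a bounded number of particles, so $Z$ is Lipschitz in the common factor, uniformly over admissible profiles. Hence $Z$ stays away from zero, and $D$ varies continuously and cannot reach $D_0$. We conclude that
$$
Z\ne0,\qquad|\rho|\le K,\qquad|\ln Z|\le KV \tag{14}
$$
for all admissible profiles and all $|g|\le2$.

*ii) Bounds on the diagrams.* At fixed $z$, the partition function with tail $gu$ is $Z[ze^{-gu(0)/2}]$. By (14), its logarithm is $\sum_n\alpha_ng^n$, with $|\alpha_n|\le KV2^{-n}$.

Write $\alpha_n=\sum_{l\le n}\alpha_{n,l}$, where $\alpha_{n,l}$ collects the connected diagrams with $n$ lines $w$ and $l$ loops. They have $k=n-l+1$ vertices. For small $b_0$, the saddle point and $\Delta$ are analytic in $|g|\le2$, by (14) and the contraction principle. The regrouping of Section 3.4, read as an identity of power series in $g$, then gives $\ln\Xi^{(l)}=\sum_n\alpha_{n,l}$.

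Formula (4) is algebraic. Thus $\alpha_{n,l}$ is given by the $k$-th term of (5), with $e^{-\lambda Q}$ replaced by $(-Q)^l/l!$ and with each cluster read as a vertex. Decompose the $l$ lines in $Q^l$ into plane waves. This costs $(\varepsilon/2)^l$ and leaves $2l$ test functions of modulus one.

Next, integrate the tree from its leaves to its root. Each line costs $\kappa$. By Cauchy's estimate and (14) at $g=0$, a vertex with $j$ legs costs at most $Kj!(e/\delta)^j$, with an extra factor $V$ at the root.

Let vertex $i$ have $d_i$ tree legs and $l_i$ plane wave legs. We use the bounds
$$
(d_i+l_i)!\le2^{d_i+l_i}d_i!\,l_i!,\qquad
\sum_{\text{assignments}}\prod_il_i!\le(2l)!\,2^{2l+k},\qquad
\sum_T\prod_id_i!\le8^kk! .
$$
The second sum runs over the assignments of the $2l$ plane waves to the vertices. The third bound follows from Cayley's count $(k-2)!/\prod_i(d_i-1)!$ of the trees with given degrees. Altogether,
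$$
|\alpha_{n,l}|\le C_1V\,(C_1\kappa)^{n-l}\,l!\,(C_1\varepsilon)^l, \tag{15}
$$
where $C_1$ depends only on $K$ and $\delta$. We decrease $b_0$ so that $C_1\kappa\le1/2$.

*iii) The remainder.* Put $N=\lceil1/(2C_1\varepsilon)\rceil$, so that $lC_1\varepsilon\le1/2$ for $l<N$. For $L\le N$,
$$
\ln\Xi-\sum_{l<L}\ln\Xi^{(l)}=\sum_{n\ge N}\alpha_n-\sum_{n\ge N}\sum_{l<L}\alpha_{n,l}+\sum_{n<N}\sum_{l\ge L}\alpha_{n,l}.
$$
The three terms are bounded by $2KV2^{-N}$, $2C_1VL2^{-N}$ and $4C_1VL!(C_1\varepsilon)^L$, respectively. Since $2^{-N}\le L!(3C_1\varepsilon)^L$, the theorem follows in this case.

For $L>N$ we have $L!(2eC_1\varepsilon)^L\ge1$. It then suffices to bound $\ln\Xi$ and each $\ln\Xi^{(l)}$ separately, by (14) and (15). This completes the proof.

## 7. Conclusion

The KSSHE and CV theories generate a single loop series, whose first three terms were computed in [3]. In the gas this series diverges at almost every state. With a repulsive regularization it nevertheless determines the exact pressure and free energy, and the dependence on the core disappears from its sum. The reason is that the grand potential is a Laplace transform in the loop parameter, of a measure with a stretched exponential tail.

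The limits of these results should be stated. Exact summation is proved only for $z<R$ and for repulsive regularizations. The cavity shows that some restriction on the activity is needed in general, but it does not decide what happens to the homogeneous fluid beyond $z_*$. Theorem 4 requires a weak tail, and does not cover the whole range in which pure hard spheres are now known to be analytic [21]. The dense liquid and the critical region are not treated here.

## Appendix A. Regularization in the core

Consider Askey's function $k(x)=(1-|x|/\sigma)_+^2$ [22], which vanishes outside the core. With $s=\sigma q$, integration by parts gives
$$
\widetilde k(q)=8\pi\sigma^3\,\frac{2s+s\cos s-3\sin s}{s^5},\qquad\widetilde k(0)=\frac{2\pi\sigma^3}{15}.
$$
The function $s-3\sin s/(2+\cos s)$ vanishes at 0 and has derivative $(1-\cos s)^2/(2+\cos s)^2$. Hence $\widetilde k>0$ everywhere. The numerator is also at least $s-3$, so $\widetilde k(q)\ge\mathrm{const}\,(1+q)^{-4}$.

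If $\widetilde v(q)=O(q^{-4})$, then $v+\mathcal Kk$ is repulsive for a large enough constant $\mathcal K$, independent of $\beta$. The hypothesis holds for any tail that extends to $\mathbb R^3$ with integrable derivatives up to fourth order.

## Appendix B. Summation of Laplace transforms

Let $F\in\mathcal B(c,\Lambda)$. Its Taylor coefficients at 0 are $F_L=\int(-Q)^Lm(dQ)/L!$.

*i) Borel sum.* For $|t|<c^2/4$, termwise integration gives
$$
B(t)=\sum_L\frac{F_Lt^L}{L!}=\int J_0\big(2\sqrt{Qt}\big)\,m(dQ).
$$
We use $|J_0(\zeta)|\le e^{|\mathrm{Im}\,\zeta|}$ and, for $Q<0$, the inequality $2\sqrt{|Qt|}\le\Lambda|Q|+|t|/\Lambda$. The integral is then analytic for $|\mathrm{Im}\sqrt t|<c/2$, where $|B(t)|\le\|F\|e^{|t|/\Lambda}$.

Since $\int_0^\infty e^{-t}J_0(2\sqrt{xt})\,dt=e^{-x}$ for every real $x$, Fubini's theorem yields
$$
F(\lambda)=\int_0^\infty e^{-t}B(\lambda t)\,dt,\qquad0<\lambda<\Lambda .
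$$

*ii) Remainder.* Let $\Lambda=\infty$. For $Q\ge0$, the Taylor remainder of $e^{-Q}$ is at most $Q^L/L!$, and $Q^L\le(2L)!\,c^{-2L}e^{c\sqrt Q}$. Hence
$$
\Big|F(1)-\sum_{l<L}F_l\Big|\le\|F\|\,L!\,(4/c^2)^L .
$$

*iii) Convergent approximants.* Again let $\Lambda=\infty$. We use a conformal map, as is customary in Borel summation [16]. The function
$$
\psi(s)=\int\cos(s\sqrt Q)\,m(dQ)=\sum_l\frac{l!\,F_l}{(2l)!}\,s^{2l}
$$
is even, analytic and bounded by $\|F\|$ in the strip $|\mathrm{Im}\,s|<c$. Moreover $F(1)=\langle\psi(s)\rangle$, where $s$ is a centred Gaussian variable of variance 2.

The map $s=s_0\operatorname{artanh}\zeta$, with $s_0=4c/\pi$, sends the unit disc onto the strip. So $\psi=\sum_j\psi_j\zeta^{2j}$ with $|\psi_j|\le\|F\|$. Dropping the terms with $j>L$ causes an error of at most
$$
\|F\|\,\big\langle\tanh^{2L}x\,\cosh^2x\big\rangle,\qquad x=|s|/s_0 .
$$

Put $x_0=\frac14\ln L$. Since $\tanh x\le\exp(-2e^{-2x})$ and $\cosh^2x\le e^{2x}$, the region $x\le x_0$ contributes at most $\sqrt L\,e^{-4\sqrt L}$ to the average.

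The variable $s/s_0$ has variance $\varsigma^2=\pi^2/(8c^2)$. For $x_0\ge2\varsigma^2$, Chernoff's bound gives
$$
\big\langle e^{2x}1_{x>x_0}\big\rangle\le2\exp\Big(2x_0-\frac{x_0^2}{2\varsigma^2}\Big)=2\sqrt L\,e^{-(c\ln L/2\pi)^2}.
$$
Adding the two contributions gives the bound of Theorem 1(c).

## Appendix C. An inequality for superharmonic functions

Let $|\zeta_0|<1$ and $0<\vartheta<1$. There is a constant $C$ such that every nonnegative superharmonic function $S$ on the unit disc satisfies
$$
\int_0^\vartheta S(x)\,dx\le C\,S(\zeta_0).
$$

We may assume that $S(\zeta_0)$ is finite. By the Riesz decomposition [23], $S$ is a nonnegative harmonic function plus a positive superposition of Green functions $\mathcal G(\cdot,\eta)$. Harnack's inequality handles the harmonic part.

For the Green functions, fix $r'$ with $\max(\vartheta,|\zeta_0|)<r'<1$. If $|\eta|\le r'$, then $\int_0^\vartheta\mathcal G(x,\eta)\,dx$ is bounded above, and $\mathcal G(\zeta_0,\eta)$ is bounded below by a positive constant. If $|\eta|>r'$, then $\mathcal G(\cdot,\eta)$ is positive and harmonic in $|\zeta|<r'$, and Harnack's inequality applies again.

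## References

[1] J.-M. Caillol, Mol. Phys. 101 (2003) 1617; arXiv:cond-mat/0211113.

[2] D.N. Zubarev, Dokl. Akad. Nauk SSSR 95 (1954) 757; I.R. Yukhnovskii, Zh. Eksp. Teor. Fiz. 34 (1958) 379.

[3] J.-M. Caillol, O. Patsahan, I. Mryglod, Physica A 368 (2006) 326; arXiv:cond-mat/0503213.

[4] J.-M. Caillol, O. Patsahan, I. Mryglod, arXiv:cond-mat/0512545.

[5] P.C. Hemmer, J. Math. Phys. 5 (1964) 75; J.L. Lebowitz, G. Stell, S. Baer, J. Math. Phys. 6 (1965) 1282.

[6] H.C. Andersen, D. Chandler, J. Chem. Phys. 53 (1970) 547.

[7] J.L. Lebowitz, O. Penrose, J. Math. Phys. 7 (1966) 98.

[8] W. Wagner, Commun. Math. Phys. 82 (1981) 183.

[9] J. Rezende, Commun. Math. Phys. 101 (1985) 187.

[10] L. Ferdinand, R. Gurau, C.I. Perez-Sanchez, F. Vignes-Tourneret, arXiv:2209.09045.

[11] D.C. Brydges, T. Kennedy, J. Stat. Phys. 48 (1987) 19.

[12] A. Abdesselam, V. Rivasseau, arXiv:hep-th/9409094.

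[13] M. Göpfert, G. Mack, Commun. Math. Phys. 81 (1981) 97.

[14] V. Rivasseau, arXiv:0706.1224; J. Magnen, V. Rivasseau, arXiv:0706.2457.

[15] J. Groeneveld, Phys. Lett. 3 (1962) 50; D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin, 1969, Chapter 4.

[16] J. Zinn-Justin, *Quantum Field Theory and Critical Phenomena*, Clarendon Press, Oxford.

[17] J.L. Lebowitz, O. Penrose, J. Math. Phys. 5 (1964) 841.

[18] A.D. Sokal, J. Math. Phys. 21 (1980) 261.

[19] M. Michelen, W. Perkins, *Analyticity for classical gasses via recursion*, Commun. Math. Phys. 399 (2023) 367; *Potential-weighted connective constants and uniqueness of Gibbs measures*, arXiv preprint (2021).

[20] Q. He, *Analyticity for locally stable hard-core gases via recursion*, arXiv preprint (2024).

[21] A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller, arXiv:2606.28009.

[22] R. Askey, *Radial characteristic functions*, MRC Technical Report 1262, University of Wisconsin, 1973.

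[23] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
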